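\documentclass[12pt]{amsart}

\usepackage{amssymb,amsmath,stmaryrd}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\nset}{\llbracket n\rrbracket}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\lis}{lis}
\DeclareMathOperator{\wid}{wd}
\DeclareMathOperator{\tr}{tr}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

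\begin{document}

\title[Tensor modules with infinite-dimensional fibers]{Exponential tensor modules of $\mathfrak{sl}(n+1)$ with infinite-dimensional fibers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We give an explicit simplicity criterion for the exponential tensor modules $T(g,V,S)$ of $\mathfrak{sl}(n+1)$, valid for all polynomials $g$, all sets $S$, and all simple weight $\gl(n)$-modules $V$ with finite multiplicities. This extends the criterion of Grantcharov and Nguyen for finite-dimensional $V$. The answer consists of a congruence condition and two conditions on longest increasing subsequences. We also treat a large class of non-weight modules $V$, and all simple $V$ when $|S|=1$, which settles the case of $\mathfrak{sl}(3)$. An isomorphism theorem is proved for arbitrary simple $V$.

\medskip\noindent 2020 MSC: 17B10, 17B35

\noindent Keywords and phrases: Lie algebra, tensor module, weight module, primitive ideal
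\end{abstract}

\section*{Introduction}

Realizations by differential operators are a principal source of simple modules of $\mathfrak s=\mathfrak{sl}(n+1)$. A construction going back to Rudakov \cite{R} and Shen \cite{Sh} attaches an $\mathfrak s$-module $T(P,V)=P\otimes V$ to a module $P$ over the Weyl algebra $\mathcal D(n)$ and a $\gl(n)$-module $V$, the \emph{fiber}. Finite-dimensional fibers produce the coherent families of Mathieu \cite{M} and the modules of Nilsson \cite{N}. Infinite-dimensional fibers produce, among other things, modules with infinite weight multiplicities, see \cite{FLLZ}, \cite{GHN}. For simple $P$ and $V$, the module $T(P,V)$ is simple over the Lie algebra of all polynomial vector fields unless $V$ is an exterior power of the natural module \cite{LLZ}. Its restriction to $\mathfrak s$ is reducible much more often.

Grantcharov and Nguyen \cite{GN} introduced the exponential tensor modules $T(g,V,S)$, where $g$ is a polynomial and $S\subset\{1,\dots,n\}$. Their Theorem 4.7 decides when $T(g,L(\lambda),S)$ is simple for a dominant weight $\lambda$, that is, for a finite-dimensional fiber. The purpose of this paper is to remove that restriction. Let $\lambda\in\C^n$ be arbitrary, put $\ell_i=\lambda_i-i$ and $a=-\sum_i\lambda_i$, and let $p$ be the largest index outside $S$, with $p=0$ if there is none. We prove that $T(g,L(\lambda),S)$ is simple if and only if
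\begin{itemize}
\item[(i)] $\ell_j-a\notin\Z$ for all $j\in S$ with $j<p$;
\item[(ii)] no weakly increasing subsequence of $(\ell_1,\dots,\ell_p)$ with terms in $a+\Z_{\ge0}$ is longer than $\#\{i\le p:\ell_i=a\}$;
\item[(iii)] no weakly increasing subsequence of $(\ell_{p+1},\dots,\ell_n)$ with terms in $a-\Z_{\ge0}$ is longer than $\#\{i>p:\ell_i=a\}$.
\end{itemize}
Our main result, Theorem \ref{thm-main}, is a criterion of the same form for every simple weight module $V$ with finite multiplicities. It also allows $V$ to be the simple quotient of a module parabolically induced from an arbitrary simple module, provided that $S$ is a union of blocks of the Levi subalgebra. For $|S|=1$ we obtain a criterion with no assumption on the simple module $V$. For $2\le|S|\le n-1$, the fibers not covered by Theorem \ref{thm-main} remain open.

The two extreme choices of $S$ lead to generalized Verma modules and to coinduced modules. These were studied in \cite{ZX} for finite-dimensional fibers. For generalized Verma modules with arbitrary fibers, Mazorchuk and Stroppel \cite{MS} related the problem to the category $\mathcal O$. The emphasis here is on the remaining sets $S$, for which the answer is not determined by the annihilator of $V$. Conditions (ii) and (iii) are analogues of the matching conditions of Lapid and M\'inguez \cite{LM} for the product of an irreducible representation of a $p$-adic general linear group with a segment representation. We do not use their theorem.

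We have three main tools. The first is a criterion in terms of the action of the center of $U(\gl(n))$. Its proof adapts the deformation argument behind the Jantzen filtration \cite{Ja} and the renormalized $R$-matrices of \cite{KKKO}. The second is a localization functor of the kind used in \cite{A}, \cite{GN}, \cite{M}. The third is an invariant of modules that cannot increase under tensoring with finite-dimensional modules.

Section 2 recalls the modules $T(g,V,S)$ and the facts we need on central characters, annihilators, and cuspidal modules. Section 3 contains the criterion in terms of the center and its combinatorial form. In Section 4 we prove the main theorem and the isomorphism theorem. Section 5 deals with arbitrary fibers when $|S|=1$, and with $\mathfrak{sl}(3)$.

\section{Notation and Conventions}

We work over $\C$ and write $\nset=\{1,\dots,n\}$. The last index $n+1$ of $\gl(n+1)$ is renamed $0$, and the elementary matrices are $e_{ij}$, $0\le i,j\le n$. We regard $\mathfrak s$-modules as $\gl(n+1)$-modules killed by the identity matrix, and set $U=U(\gl(n+1))$. For a set of indices $J$, the span of the $e_{ij}$ with $i,j\in J$ is denoted by $\gl(J)$, and $\g=\gl(\nset)$. The elementary matrices acting on a fiber are denoted by $E_{ij}$. The center of $U(\mathfrak a)$ is $Z(\mathfrak a)$. The letter $F$ always stands for a finite-dimensional rational module of a general linear group.

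The Weyl algebra $\mathcal D(n)$ has generators $t_i,\partial_i$. We put $x_i=-\partial_i$, so that $[t_i,x_j]=\delta_{ij}$. Polynomials $g\in\C[t_1,\dots,t_n]$ are assumed to satisfy $g(0)=0$.

For $b,c\in\C$ we write $b\equiv c$ if $c-b\in\Z$, $b\preceq c$ if $c-b\in\Z_{\ge0}$, and $b\prec c$ if $c-b\in\Z_{>0}$. A \emph{word} is a finite sequence $\ell$ of complex numbers. Its subwords formed by the entries $\equiv b$, $\preceq b$, $\succeq b$ are $\ell_{\equiv b}$, $\ell_{\preceq b}$, $\ell_{\succeq b}$. The number of entries equal to $b$ is $m_b(\ell)$, and $\lis(\ell)$ is the maximal length of a subsequence $\ell_{i_1}\preceq\ell_{i_2}\preceq\cdots$. For a multiset $\gamma$ we let $\nu_b(\gamma)$ be the number of its entries that are $\prec b$.

\section{Preliminaries}

\subsection{Exponential tensor modules}
Let $P$ be a $\mathcal D(n)$-module and $V$ a $\gl(n)$-module on which $-\sum_kE_{kk}$ acts by a scalar. \emph{This scalar is always denoted by $a$.} In our notation, the action on $T(P,V)=P\otimes V$ given in \cite[\S2.8.1]{GN} reads, for $i,j\in\nset$,
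\begin{equation}\label{eq-action}
\begin{gathered}
e_{ij}=E_{ij}+x_it_j,\qquad e_{0j}=-t_j,\qquad e_{00}=a-\sum_kx_kt_k,\\
e_{i0}=\sum_jx_jE_{ij}+x_i\Big(\sum_kx_kt_k-a\Big)=\sum_jx_j(e_{ij}-a\delta_{ij}).
\end{gathered}
\end{equation}

For $S\subset\nset$, let $P_S$ be the simple $\mathcal D(n)$-module generated by a vector $\one$ with $x_i\one=0$ for $i\notin S$ and $t_j\one=0$ for $j\in S$. Thus
$$P_S=\C[t_i,x_j: i\notin S,\ j\in S]\,\one .$$
Following \cite[\S2.9]{GN}, $T(g,V,S)$ is the module $T(P,V)$, where $P$ is the twist of $P_S$ by the automorphism $\theta_g:t_i\mapsto t_i$, $\partial_i\mapsto\partial_i+\partial g/\partial t_i$. We abbreviate $T(V,S)=T(0,V,S)$.

\begin{lemma}\label{lem-g}
There are automorphisms $\vartheta_g$ of $U$, with $\vartheta_{g+g'}=\vartheta_g\vartheta_{g'}$, such that $T(g,V,S)$ is the twist of $T(V,S)$ by $\vartheta_g$. In particular, these two modules have the same submodules.
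\end{lemma}
\begin{proof}
Let $\tilde g=g(-e_{01},\dots,-e_{0n})$. Filter $U$ by giving $e_{0j}$ degree $0$, $e_{i0}$ degree $2$, and the other elementary matrices degree $1$. Then $\ad\tilde g$ lowers the filtration, so $\vartheta_g=\exp(-\ad\tilde g)$ is an automorphism. It remains to note that $\theta_g=\exp(-\ad g)$.
\end{proof}

\subsection{Central characters}
For $\ell\in\C^m$, let $M[\ell]$ and $L[\ell]$ be the Verma module and the simple $\gl(m)$-module of highest weight $(\ell_1+1,\dots,\ell_m+m)$. The coefficients of the Capelli polynomial $A(u)$, which acts on $L[\ell]$ by $\prod_i(u-\ell_i)$, generate $Z=Z(\gl(m))$. We identify a central character with the multiset of roots of $A(u)$. A module $X$ is \emph{$Z$-finite} if $Z$ acts locally finitely. In that case $X$ is the direct sum of its generalized eigenspaces $X_\gamma$, and $\Spec X=\{\gamma:X_\gamma\ne0\}$.

We use the Harish-Chandra homomorphism in the following form. Suppose that a vector is killed by the $E_{ij}$ with $i\le p<j$ and has generalized characters $\gamma'$, $\gamma''$ for the blocks $\gl(p)$, $\gl(m-p)$. Then its generalized character for $\gl(m)$ is
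\begin{equation}\label{eq-hc}
\gamma'\cup(\gamma''-p).
\end{equation}

Let $\Omega=\sum E_{ij}\otimes E_{ji}\in\End(\C^m)\otimes U(\gl(m))$, and let $\Delta$ denote the diagonal action on $\C^m\otimes X$.

\begin{lemma}\label{lem-omega}
We have
\begin{equation}\label{eq-omega}
\Delta(A(u))\,(u+1-\Omega)=(1\otimes A(u))\,(u-\Omega).
\end{equation}
If $X=X_\gamma$, then $\Omega$ is locally finite on $\C^m\otimes X$. Its generalized $c$-eigenspace is zero unless $c-1\in\gamma$, and has the generalized character obtained from $\gamma$ by raising one entry $c-1$ to $c$. Likewise, tensoring with $(\C^m)^*$ lowers one entry by $1$. Tensoring with any $F$ preserves $Z$-finiteness and changes the entries by integers bounded in terms of $F$.
\end{lemma}
\begin{proof}
Finite-dimensional modules separate the elements of $U(\gl(m))$, so it suffices to check \eqref{eq-omega} on $\C^m\otimes L[\ell]$ with $L[\ell]$ finite dimensional. There $\Omega$ acts on the summand $L[\ell+\varepsilon_i]$ by $\ell_i+1$, and the identity is clear. All its factors commute. Substituting $u=\Omega-1$ shows that $\Omega-1$ is a root of $1\otimes A(u)$. Expanding in $u^{-1}$ shows that $\Delta(Z)\subset(1\otimes Z)[\Omega]$. The statement on $\C^m\otimes X$ follows by passing to joint eigenvalues, and the negative transpose gives the one for $(\C^m)^*$. Finally, $F$ embeds in a sum of tensor products of copies of $\C^m$ and $(\C^m)^*$.
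\end{proof}

\subsection{Generalized highest weight modules}\label{ss-blocks}
Divide $\nset$ into consecutive intervals $B_1<\dots<B_r$, called \emph{blocks}, and let $V_i$ be any simple $\gl(B_i)$-module. We write $V=L(V_1,\dots,V_r)$ for the simple quotient of the module induced from $V^{\rm top}=V_1\boxtimes\dots\boxtimes V_r$ along the block upper triangular subalgebra. If $q=\max B_i$, then $\sum_{k\le q}E_{kk}$ is diagonalizable on $V$, its eigenvalues are bounded above, and its top eigenspace is $L(V_1,\dots,V_i)\boxtimes L(V_{i+1},\dots,V_r)$.

By Duflo's theorem \cite{D}, there is $\lambda\in\C^n$ such that each $V_i$ has the same annihilator as the simple $\gl(B_i)$-module of highest weight $(\lambda_k)_{k\in B_i}$. We call $\ell=(\lambda_k-k)_{k\in\nset}$ a \emph{word of $V$}.

\begin{lemma}\label{lem-ann}
The modules $V$ and $L[\ell]$ have the same annihilator, and $\Spec(F\otimes V)=\Spec(F\otimes L[\ell])$ for every $F$.
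\end{lemma}
\begin{proof}
The space $V^{\rm top}$ generates $V$, and every nonzero submodule has nonzero projection to $V^{\rm top}$. Hence $u$ kills $V$ if and only if the Harish-Chandra projection of the two-sided ideal generated by $u$ kills $V^{\rm top}$. This condition depends only on the annihilators of the $V_i$. The annihilator of $V$ determines that of $F\otimes V$, and the latter determines the finite set $\Spec(F\otimes V)$.
\end{proof}

\subsection{Cuspidal modules}
A simple weight $\gl(m)$-module with finite multiplicities, $m\ge2$, is \emph{cuspidal}, or torsion free, if all root vectors act bijectively. By Fernando's theorem \cite{F}, after a permutation of the indices every simple weight module with finite multiplicities has the form $L(V_1,\dots,V_r)$, where each $V_i$ is cuspidal or has $|B_i|=1$.

\begin{lemma}\label{lem-cusp}
Let $W$ be a cuspidal $\gl(m)$-module and $\mu$ one of its weights. There is $z\in\C$ such that the following hold for every set $J$ of $k\ge1$ indices.
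\begin{itemize}
\item[(i)] The module $W$ is $Z(\gl(J))$-finite. There is a finite set $\Phi\subset z+\Z$ such that each of its $\gl(J)$-characters consists of $k-1$ entries in $\Phi$ and one entry $\beta\equiv\sum_{j\in J}\mu_j-(k-1)z$.
\item[(ii)] If $k<m$, then $W$ has simple $\gl(J)$-submodules for which the real part of $\beta$ is smaller than any given number.
\end{itemize}
\end{lemma}
\begin{proof}
By the theorem of Britten and Lemire \cite{BL}, $W$ is a subquotient of $F\otimes N\otimes z\tr$ for some $F$ and $z$. Here $N$ is spanned by formal monomials in $y_1,\dots,y_m$, and $E_{ij}$ acts by $y_i\,\partial/\partial y_j$. On monomials of degree $c$ in the variables $y_j$, $j\in J$, the Capelli polynomial of $\gl(J)$ acts by $(u-c+1)(u+2)\cdots(u+k)$. Indeed, this is an identity of differential operators that holds on polynomials. Now Lemma \ref{lem-omega} gives the $k-1$ entries in a finite set. The sum of all entries differs from the eigenvalue of $\sum_{j\in J}E_{jj}$ by a fixed integer, which proves (i).

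If $k<m$, this eigenvalue runs over a whole coset of $\Z$. The sum of the weight spaces with prescribed coordinates outside $J$ is a $\gl(J)$-module. Each of its submodules is determined by its intersection with one weight space, so it has a simple submodule. This proves (ii).
\end{proof}

Taking $k=m$, we see that for $m\ge3$ the coset $z+\Z$ is the one containing at least $m-1$ entries of the central character of $W$.

\subsection{Tableaux and translation functors}\label{ss-tab}
To a word with entries in one coset of $\Z$ we attach its Robinson--Schensted insertion tableau, which has weakly increasing rows. For $c\in\C$, bracket the entries $c+1$ and $c$ of a word as left and right parentheses. The operator $\tilde f_c$ raises the rightmost unbracketed $c$ to $c+1$, and gives $0$ if there is none. Let $\mathsf F_cX$ be the generalized $(c+1)$-eigenspace of $\Omega$ on $\C^m\otimes X$. We use three known results.

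\begin{itemize}
\item[(T1)] The tableau of $\ell_{\equiv b}$ has $\lis(\ell_{\equiv b})$ columns, and $\lis(\ell_{\preceq b})$ of them contain an entry $\preceq b$. Reading its columns upwards, from left to right, gives a word with the same tableau. For $c\prec b$, the operator $\tilde f_c$ preserves the shape of the tableau of $\ell_{\preceq b}$, hence also $\lis(\ell_{\preceq b})$. See \cite[Chapter 5]{Lo}.
\item[(T2)] If $\ell_{\equiv b}$ and $\ell'_{\equiv b}$ have the same tableau for every $b$, then $L[\ell]$ and $L[\ell']$ have the same annihilator. This is due to Joseph \cite{Jo}; see \cite{B} for this formulation.
\item[(T3)] If $\tilde f_c\ell\ne0$, then $L[\tilde f_c\ell]$ is the socle of $\mathsf F_cL[\ell]$. See \cite[Theorem 4.5]{BK}.
\end{itemize}

\section{Central characters of tensor modules}

\subsection{A criterion in terms of the center}
In this subsection $P$ is any simple $\mathcal D(n)$-module and $V$ is any simple $\gl(n)$-module. Then $P\otimes V$ is simple over $\mathcal D(n)\otimes U(\gl(n))$.

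\begin{theorem}\label{thm-center}
Suppose that $T=T(P,V)$ is $Z(\g)$-finite. Then $T$ is a simple $\mathfrak s$-module if and only if $\nu_a$ is constant on the spectrum of the $\g$-module $T$.
\end{theorem}
\begin{proof}
Let $\epsilon_i$ be the standard basis of $\C^n$. We have $\g$-homomorphisms $\mathbf x,\mathbf e:\C^n\otimes T\to T$ and $\mathbf t:T\to\C^n\otimes T$ given by
$$\mathbf x(\epsilon_i\otimes w)=x_iw,\qquad \mathbf e(\epsilon_i\otimes w)=e_{i0}w,\qquad \mathbf t(w)=\sum_j\epsilon_j\otimes t_jw .$$
The last formula in \eqref{eq-action} says that $\mathbf e=\mathbf x\circ(\Omega-a)$.

Assume that $\nu_a$ is constant, and let $N$ be a submodule. Let $y\in\C^n\otimes N_\gamma$ lie in the generalized $c$-eigenspace of $\Omega$. If $c\ne a$, then $\mathbf x(y)=\mathbf e((\Omega-a)^{-1}y)\in N$. If $c=a$, then by Lemma \ref{lem-omega} the vector $\mathbf x(y)$ has a generalized character on which $\nu_a$ equals $\nu_a(\gamma)-1$, so $\mathbf x(y)=0$. Thus $N$ is stable under all $x_i$. It is then stable under all $t_j$ and $E_{ij}$, so $N=0$ or $N=T$.

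For the converse, introduce a variable $s$ and put $G_K=\prod_{j=1}^KA(a+s-j)\in Z(\g)[s]$. Multiply the identities \eqref{eq-omega} for $u=a+s-j$ and cancel the common factors, which are monic in $s$. We get
\begin{equation}\label{eq-G}
\Delta(G_K)\,(a+s-\Omega)=(1\otimes G_K)\,(a+s-K-\Omega).
\end{equation}
Say that $w\in T$ has \emph{order at least $d$} if $G_Kw\in s^dT[s]$ for all large $K$. An eigenvector of $Z(\g)$ with character $\gamma$ has order exactly $\nu_a(\gamma)$. Let $d$ be the largest integer such that all vectors have order at least $d$, and let $N$ be the space of vectors of order at least $d+1$. Then $N\neq T$. If $\nu_a$ takes two values, an eigenvector with the larger value lies in $N$, so $N\ne0$. We show that $N$ is a submodule.

Clearly $N$ is $\g$-stable. For $y\in\C^n\otimes N$, identity \eqref{eq-G} gives
$$G_K\mathbf e(y)=\mathbf x\big((\Omega-a-s+K)(1\otimes G_K)y\big)+s\,G_K\mathbf x(y).$$
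Both terms are divisible by $s^{d+1}$ for large $K$, so $\mathbf e(y)\in N$. For $w\in N$, the same identity gives
$$(a+s-K-\Omega)(1\otimes G_K)\,\mathbf t(w)=(a+s-\Omega)\,\mathbf t(G_Kw).$$
The coefficients of $(1\otimes G_K)\mathbf t(w)$ lie in the finite-dimensional space $(1\otimes Z(\g))[\Omega]\,\mathbf t(w)$, on which $a-K-\Omega$ is invertible for large $K$. Hence $(1\otimes G_K)\mathbf t(w)$ is divisible by $s^{d+1}$, that is, $t_jw\in N$ for all $j$.
\end{proof}

\subsection{Increasing subsequences}
The \emph{width} $\wid_b(X)$ of a $Z$-finite $\gl(m)$-module $X$ is the largest multiplicity with which an element of $b+\Z$ occurs in a member of $\Spec(F\otimes X)$, as $F$ varies.

\begin{proposition}\label{prop-lis}
Let $\ell\in\C^m$ and $b\in\C$.
\begin{itemize}
\item[(i)] $\nu_b$ is constant on $\Spec(\Sym(\C^m)\otimes L[\ell])$ if and only if $\lis(\ell_{\preceq b})=m_b(\ell)$.
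\item[(ii)] $\nu_{b+1}$ is constant on $\Spec(\Sym(\C^{m*})\otimes L[\ell])$ if and only if $\lis(\ell_{\succeq b})=m_b(\ell)$.
\item[(iii)] $\wid_b(L[\ell])=\lis(\ell_{\equiv b})$.
\end{itemize}
\end{proposition}
\begin{proof}
Part (ii) follows from (i) by the automorphism $E_{ij}\mapsto-E_{m+1-j,\,m+1-i}$. It exchanges $\C^m$ with its dual and replaces $\ell$ by the word $(-\ell_{m+1-i}-m-1)_i$.

We begin with upper bounds for the spectra. By (T1), (T2), and Lemma \ref{lem-ann}, we may take $\ell$ to be the concatenation of the columns of its tableaux. Each column is a strictly decreasing sequence with integral differences. So $L[\ell]$ is a quotient of a module parabolically induced from a finite-dimensional module, with one block for each column. The tensor product of that module with $F$ is filtered by modules of the same kind. Thus every member of $\Spec(F\otimes L[\ell])$ is a union of strictly decreasing sequences, one for each column and in the same coset. This gives $\wid_b(L[\ell])\le\lis(\ell_{\equiv b})$.

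If $F$ is a symmetric power of $\C^m$, Pieri's rule replaces a column $c_1>c_2>\cdots$ by a sequence with $c_1'\ge c_1>c_2'\ge c_2>\cdots$. This does not change $\nu_b$ if the column contains $b$ or has no entry $\preceq b$. When $\lis(\ell_{\preceq b})=m_b(\ell)$, every column is of one of these two types, by (T1). This proves the ``if'' part of (i).

Now let $\ell$ be arbitrary. Apply operators $\tilde f_c$ with $c\prec b$ to $\ell$ for as long as possible, and let $\hat\ell$ be the result. In $\hat\ell$ every entry $c\prec b$ is bracketed with an earlier entry $c+1$. Hence $\hat\ell_{\preceq b}$ is a union of $m_b(\hat\ell)$ strictly decreasing subsequences, and by (T1)
\begin{equation}\label{eq-hat}
m_b(\hat\ell)=\lis(\hat\ell_{\preceq b})=\lis(\ell_{\preceq b}).
\end{equation}
By (T3), $L[\hat\ell]$ is a subquotient of $F\otimes L[\ell]$ for some $F$. Replacing $b$ by a large element of $b+\Z$, we obtain (iii).

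Finally, assume that $\nu_b$ is constant in (i). Let $\mathbb V$ have a basis $v_c$, $c\in\C$, and let $\mathsf E_{c,c'}$ be its matrix units. Identify the Grothendieck group of the category $\mathcal O$ with $\mathbb V^{\otimes m}$ by means of the Verma modules. Then $\mathsf F_c$ acts as $f_c=\mathsf E_{c+1,c}$. Put $\xi=[L[\ell]]$. We claim that
\begin{equation}\label{eq-string}
f_{b-1}f_{b-2}\cdots f_j\,\xi=0\qquad\text{for all }j\prec b.
\end{equation}
This is clear if $j$ is not an entry of $\ell$. Otherwise let $\gamma$ be the multiset obtained from $\ell$ by replacing one $j$ by $b$, and let $\ell'$ be a permutation of $\ell$. For $\mu\in\Z_{\ge0}^m$, the word $\ell'+\mu$ has multiset $\gamma$ exactly when the strings $\{\ell'_i,\dots,\ell'_i+\mu_i-1\}$ partition $\{j,\dots,b-1\}$. These $\mu$ index the Verma factors of $(\Sym^{b-j}(\C^m)\otimes M[\ell'])_\gamma$, and they also index the terms of $f_{b-1}\cdots f_j[M[\ell']]$. So the left side of \eqref{eq-string} is the class of $(\Sym^{b-j}(\C^m)\otimes L[\ell])_\gamma$. This module is zero, since $\nu_b(\gamma)=\nu_b(\ell)-1$.

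Next, $\mathsf E_{b,j}\xi=0$ for all $j\prec b$, by descending induction on $j$. Indeed, for $j\preceq c\prec b-1$ we have $\mathsf E_{b,c+1}f_c=\mathsf E_{b,c}+f_c\mathsf E_{b,c+1}$, and $\mathsf E_{b,c+1}$ commutes with $f_{c-1},\dots,f_j$ and kills $\xi$. Hence the left side of \eqref{eq-string} equals $\mathsf E_{b,j}\xi$.

The span of the $\mathsf E_{b,j}$, $j\prec b$, is normalized by all $f_c$ with $c\prec b$. Therefore $f_{b-1}$ kills every vector $f_{c_1}\cdots f_{c_k}\xi$ with $c_i\prec b$. By (T3) and the exactness of the functors $\mathsf F_c$, the operator $\tilde f_{b-1}$ is never used in passing from $\ell$ to $\hat\ell$. Thus $m_b(\hat\ell)=m_b(\ell)$, and \eqref{eq-hat} completes the proof.
\end{proof}

\subsection{The case $S=\{p+1,\dots,n\}$}

\begin{proposition}\label{prop-terminal}
Let $V=L(V_1,\dots,V_r)$ have word $\ell$, and let $S=\{p+1,\dots,n\}$, $0\le p\le n$, be a union of blocks. Put $\ell'=(\ell_1,\dots,\ell_p)$ and $\ell''=(\ell_{p+1},\dots,\ell_n)$. Then $T(V,S)$ is simple if and only if
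$$\lis(\ell'_{\succeq a})=m_a(\ell')\qquad\text{and}\qquad\lis(\ell''_{\preceq a})=m_a(\ell'').$$
\end{proposition}
\begin{proof}
Let $V'\boxtimes V''$ be the top eigenspace of $\sum_{k\le p}E_{kk}$ on $V$, and let $\mathfrak u$ be spanned by the $e_{ij}$ with $1\le i\le p<j$. Consider the modules
\begin{align*}
X'&=\C[t_1,\dots,t_p]\one\otimes V'\simeq\Sym(\C^{p*})\otimes V'\otimes(-\tr),\\
X''&=\C[x_{p+1},\dots,x_n]\one\otimes V''\simeq\Sym(\C^{n-p})\otimes V''
\end{align*}
over $\gl(p)$ and $\gl(n-p)$. The subspace $P_S\otimes(V'\boxtimes V'')=X'\boxtimes X''$ generates $T=T(V,S)$ over $\g$. The algebra $\mathfrak u$ acts on it by the operators $x_it_j$, which lower the degree in $t_1,\dots,t_p$. Filtering by this degree and using \eqref{eq-hc}, we see that $T$ is $Z(\g)$-finite. Moreover, each of its characters has the form $\gamma'\cup(\gamma''-p)$ with $\gamma'\in\Spec X'$ and $\gamma''\in\Spec X''$.

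On the other hand, $\mathfrak u$ kills $X'\boxtimes(\one\otimes V'')$ and $(\one\otimes V')\boxtimes X''$. So every $\gamma'$ occurs together with the character of $\one\otimes V''$, and every $\gamma''$ occurs together with that of $\one\otimes V'$. Hence $\nu_a$ is constant on $\Spec T$ if and only if it is constant on both $\Spec X'$ and $\Spec X''-p$. The modules $V'$ and $V''$ have words $\ell'$ and $\ell''+p$. Now apply Theorem \ref{thm-center}, Lemma \ref{lem-ann}, and Proposition \ref{prop-lis}(i),(ii).
\end{proof}

\section{Localization and the simplicity criterion}

For a nonempty $J\subset\nset$ we set $\kk=\gl(J\cup\{0\})$ and $\mm=\gl(J)\oplus\C e_{00}$. We let $\nn^+$ and $\nn^-$ be the spans of the $e_{j0}$ and of the $e_{0j}$, $j\in J$. By \eqref{eq-hc}, an $\nn^-$-invariant vector with $e_{00}$-eigenvalue $b$ and $\gl(J)$-character $\gamma$ has $\kk$-character $\{b\}\cup\gamma$, up to a common shift by $-1$ that we suppress. For $\nn^+$-invariant vectors the same holds with $b$ shifted by a fixed integer.

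\subsection{Nonresonant blocks}
Call a $\kk$-module \emph{nonresonant} if $e_{00}$ is diagonalizable with eigenvalues in $a+\Z$, the module is $Z(\gl(J))$-finite, and no entry of its $\gl(J)$-characters lies in $a+\Z$.

\begin{lemma}\label{lem-free}
If $X$ is nonresonant and $\nn^{\pm}$ acts locally nilpotently on $X$, then the action map $U(\nn^{\mp})\otimes X^{\nn^\pm}\to X$ is bijective.
\end{lemma}
\begin{proof}
Write $\nn=\nn^\pm$, and let $X_k$ be the space of vectors killed by $\nn^k$. As a $Z(\kk)$-module, $X_k/X_{k-1}$ embeds in a sum of copies of $X^{\nn}$. So $X$ is $Z(\kk)$-finite, and we may assume that $X=X_\chi\ne0$.

The multiset $\chi$ has exactly one entry in $a+\Z$. This entry determines the $e_{00}$-eigenvalue $b$ on the $\nn$-invariants of any nonresonant module with generalized character $\chi$. Consequently, $b$ is the extreme eigenvalue on every such nonzero module on which $\nn$ is locally nilpotent, and the $b$-eigenspace is the space of invariants. This applies to $X$, to the induced module $U(\kk)\otimes_{U(\mm+\nn)}X^{\nn}$, and to their subquotients. The natural map from the induced module to $X$ is bijective on the $b$-eigenspaces. Hence its kernel and cokernel vanish.
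\end{proof}

\begin{proposition}\label{prop-nonres}
Let $V=L(V_1,\dots,V_r)$, $\emptyset\ne J\subset B_i$, and $S'\subset B_{i+1}\cup\dots\cup B_r$. Suppose that $V_i$ is $Z(\gl(J))$-finite and that no entry of its $\gl(J)$-characters lies in $a+\Z$. Then $T(V,S')$ and $T(V,J\cup S')$ have isomorphic lattices of submodules.
\end{proposition}
\begin{proof}
We write $t_j$ also for $-e_{0j}\in U$, and put $R=\C[t_j:j\in J]$. Let $\mathcal E$ be the quotient of $\C[t_j^{\pm1}:j\in J]$ by the span of the monomials with at least one nonnegative exponent, and let $\delta=\prod_{j\in J}t_j^{-1}\in\mathcal E$. The $t_j$ commute and are ad-nilpotent, so Ore localization makes $\mathcal E\otimes_RU$ a $U$-bimodule. It is generated by $\mathcal E$ as a left module. We obtain a functor $DX=\mathcal E\otimes_RX$ on $U$-modules, which is compatible with the same functor on $\kk$-modules. Since $\mathcal E\otimes_RP_{S'}\simeq P_{J\cup S'}$, for $X=T(V,S')$ we have $DX\simeq T(V,J\cup S')$.

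As $\gl(J)$-modules, $X$ and $DX$ are sums of quotients of modules $F\otimes V_i$. By Lemma \ref{lem-omega} they are nonresonant. The algebra $\nn^-$ is locally nilpotent on $DX$. The algebra $\nn^+$ is locally nilpotent on $X$, because it raises the eigenvalues of $\sum_{k=1}^{\max B_i}e_{kk}$, and these are bounded above on $X$.

By Lemma \ref{lem-free}, $X=R\otimes Y$ with $Y=X^{\nn^+}$, and the $\kk$-submodules of $X$ are the spaces $R\otimes Y'$, where $Y'\subset Y$ is $\mm$-stable. Thus $DX=\mathcal E\otimes Y$. Its space of $\nn^-$-invariants is $\delta\otimes Y$, which is the $\mm$-module $Y$ twisted by a character. By Lemma \ref{lem-free} again, a $\kk$-submodule of $DX$ is determined by its invariants. So the $\kk$-submodules of $DX$ are exactly the spaces $\mathcal E\otimes Y'=D(R\otimes Y')$.

If $R\otimes Y'$ is $U$-stable, so is $\mathcal E\otimes Y'$. Conversely, suppose that $N=\mathcal E\otimes Y'$ is $U$-stable. Then
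$$\{w\in X:(\mathcal E\otimes_RU)\otimes w\subset N\}=\{w\in X:\mathcal E\otimes w\subset N\}$$
is a $U$-submodule of $X$. It equals $R\otimes Y'$, since $\mathcal E$ is a faithful $R$-module.
\end{proof}

\subsection{Resonant blocks}

\begin{definition}\label{def-adapted}
A block $B_i$ is \emph{cut} by $S$ if $\emptyset\ne S\cap B_i\ne B_i$. The module $V=L(V_1,\dots,V_r)$ is \emph{adapted} to $S$ if $V_i$ is cuspidal for every cut block. For such a module with word $\ell$, put $J=S\cap B_i$ and $k=|J|$. The block $B_i$ is \emph{resonant} in the following two cases:
\begin{itemize}
\item[(a)] $J=B_i$, and $\ell_j\equiv a$ for some $j\in B_i$;
\item[(b)] $B_i$ is cut, and either $\sum_{j\in J}\mu_j-(k-1)z\equiv a$, or $k\ge2$ and $z\equiv a$. Here $\mu$ and $z$ are attached to $V_i$ by Lemma \ref{lem-cusp}.
\end{itemize}
\end{definition}

If $J\neq\emptyset$, then $V_i$ is $Z(\gl(J))$-finite. Either all of its $\gl(J)$-characters have an entry in $a+\Z$ or none has, according to whether the block is resonant or not.

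A simultaneous permutation of the indices in $g$, $V$, and $S$ twists $T(g,V,S)$ by an automorphism of $\mathfrak s$. Up to such a permutation, \emph{every simple weight module with finite multiplicities is adapted to every $S$}, by Fernando's theorem. Every simple module is adapted to $\emptyset$ and to $\nset$.

\begin{proposition}\label{prop-res}
Let $V$ be adapted to $S$, and let $B=B_i$ be a resonant block. Suppose that $S$ meets no earlier block and that there is an index $q\notin S$ with $q\ge\min B$. Then $T=T(V,S)$ is not simple.
\end{proposition}
\begin{proof}
Put $J=S\cap B$ and $b_0=a+n-|S|$. We construct two $\kk$-submodules of $T$ of different widths.

If $J=B$, let $Y=V_i$. If $B$ is cut, take $q\in B\setminus J$. Then use Lemma \ref{lem-cusp} to choose a simple $\gl(J)$-submodule $Y\subset V_i$ whose entry $\beta$ lies neither in $\Phi$ nor in $b_0+\Z_{\ge0}$. In both cases we embed $Y$ in $V^{\rm top}$ by fixing nonzero vectors in the other factors. The character $\gamma$ of $Y$ has an entry in $a+\Z$. Fix $d\geq0$ so large that $b=b_0+d$ exceeds all such entries and, if $B$ is cut, $b\notin\Phi$. Set
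$$C=\C[x_j:j\in J]\one\otimes Y,\qquad K=U(\kk)\,(t_q^d\one\otimes Y).$$
Formulas \eqref{eq-action} show that $C$ is $\kk$-stable. Indeed, $x_l$ kills $C$ for $l\notin S$, and $E_{jl}$ kills $Y$ for $j\in J$ and $l>\max B$.

\emph{The module $K$ is simple.} The space $t_q^d\one\otimes Y$ is a simple $\mm$-module, it is killed by $\nn^-$, and $e_{00}$ acts on it by $b$. If $K$ were not simple, it would contain a nonzero $\nn^-$-invariant vector with $e_{00}$-eigenvalue $b'\prec b$ and some $\gl(J)$-character $\gamma'$. Comparing $\kk$-characters gives
\begin{equation}\label{eq-swap}
\{b'\}\cup\gamma'=\{b\}\cup\gamma,\qquad\text{so that } b\in\gamma'.
\end{equation}

Suppose first that $J=B$. Since $q>\max B$, the module $K$ lies in the top eigenspace of $\sum_{1\le k<\min B}e_{kk}$. The $\nn^-$-invariants of that eigenspace form, over $\gl(B)$, a sum of copies of $L(V_i,\dots,V_r)$. This is a sum of quotients of the modules $(\C^{|B|*})^{\otimes k}\otimes V_i$, $k\geq0$. By Lemma \ref{lem-omega}, each entry of $\gamma'$ is $\preceq$ some entry of $\gamma$. This contradicts \eqref{eq-swap}.

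Suppose now that $B$ is cut. By \eqref{eq-action}, $K$ lies in the $\kk$-submodule
$$\C[x_j,t_l:j\in J,\ l\in B\setminus J]\one\otimes V^{\rm top}.$$
On the $\nn^-$-invariants of this module, $e_{00}$ has eigenvalues in $b_0+\Z_{\ge0}$, and the $\gl(J)$-characters are those of $V_i$. Hence $b'\ne\beta$, and $\gamma'$ has the two entries $\beta$ and $b$ outside $\Phi$. This contradicts Lemma \ref{lem-cusp}(i).

\emph{The widths.} Let $\ell^Y$ be a word of $Y$. Since $K$ is simple, it is a module as in \S\ref{ss-blocks} for the ordered blocks $\{0\},J$, with word $(b,\ell^Y)$. The word $\ell^Y_{\equiv a}$ is nonempty and its entries are $\prec b$. So Lemma \ref{lem-ann} and Proposition \ref{prop-lis}(iii) give
$$\wid_a(K)=\lis\big((b,\ell^Y)_{\equiv a}\big)=\lis(\ell^Y_{\equiv a})=\wid_a(Y).$$

On $C$, the element $e_{0j}$ acts by $-\partial/\partial x_j$. Hence, for every $F$, evaluation at $x=0$ is an $\mm$-isomorphism $(F\otimes C)^{\nn^-}\to F\otimes Y$, with $e_{00}$ acting on $Y$ by $b_0$. Its inverse is $\exp(\sum_{j\in J}x_j\,e_{0j}|_F)$. Choose a $\gl(J)$-module $F'$ and $c\equiv a$ such that $c$ has multiplicity $\wid_a(Y)$ in a character of $F'\otimes Y$. Then choose a $\kk$-module $F$ containing a copy of $F'$ on which $e_{00}$ acts by $c-b_0$. The module $F\otimes C$ has an eigenvector of $Z(\kk)$ in whose character $c$ has multiplicity $\wid_a(Y)+1$.

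If $T$ were simple, then $T=UK$ would be a sum of quotients of $\kk$-modules $F\otimes K$, because $U$ is locally finite under $\ad\kk$. Then $T$ would be $Z(\kk)$-finite, and $\wid_a(C)\le\wid_a(K)=\wid_a(Y)$. This contradicts the previous paragraph.
\end{proof}

\subsection{The main theorem}
The three preceding propositions now give the criterion.

\begin{theorem}\label{thm-main}
Let $g$ be a polynomial, let $S\subset\nset$, and let $V=L(V_1,\dots,V_r)$ be adapted to $S$, with word $\ell$. Let $p\geq0$ be the smallest integer such that $\{p+1,\dots,n\}$ is a union of blocks and is contained in $S$. Put $\ell'=(\ell_1,\dots,\ell_p)$ and $\ell''=(\ell_{p+1},\dots,\ell_n)$. Then $T(g,V,S)$ is simple if and only if the following hold.
\begin{itemize}
\item[(i)] No block contained in $\{1,\dots,p\}$ is resonant.
\item[(ii)] $\lis(\ell'_{\succeq a})=m_a(\ell')$.
\item[(iii)] $\lis(\ell''_{\preceq a})=m_a(\ell'')$.
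\end{itemize}
\end{theorem}
\begin{proof}
By Lemma \ref{lem-g} we may take $g=0$. Go through the blocks in $\{1,\dots,p\}$ from left to right. As long as the current block is not resonant, Proposition \ref{prop-nonres} allows us to delete its elements from $S$ without affecting simplicity. If (i) holds, we end with the set $\{p+1,\dots,n\}$, and Proposition \ref{prop-terminal} applies. Otherwise we stop at the first resonant block. By the minimality of $p$, the block containing $p$ has an element $q\notin S$. So Proposition \ref{prop-res} shows that the module is not simple.
\end{proof}

Taking all blocks of size one, we obtain the statement in the introduction.

\begin{corollary}\label{cor-hw}
Let $\lambda\in\C^n$, $\ell_i=\lambda_i-i$, $a=-\sum_i\lambda_i$, and $p=\max(\{0\}\cup(\nset\setminus S))$. Then $T(g,L(\lambda),S)$ is simple if and only if $\ell_j\not\equiv a$ for all $j\in S$ with $j<p$, and conditions {\rm(ii)} and {\rm(iii)} of Theorem \ref{thm-main} hold.
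\end{corollary}

\begin{remark}
If $L(\lambda)$ is finite dimensional, then $\ell$ is strictly decreasing, and each $\lis$ equals $0$ or $1$. For $a\not\equiv\ell_1$ the module is simple for all $S$. For $a\equiv\ell_1$ it is simple in exactly two cases: $S=\emptyset$ and $a$ is an entry of $\ell$ or $a\succ\ell_1$; or $S=\nset$ and $a$ is an entry of $\ell$ or $a\prec\ell_n$. This recovers \cite[Theorem 4.7]{GN}.
\end{remark}

\subsection{Isomorphisms}

\begin{theorem}\label{thm-iso}
Let $V$ and $V'$ be arbitrary simple $\gl(n)$-modules. Then $T(g,V,S)\simeq T(g',V',S')$ if and only if $S=S'$, $V\simeq V'$, and $g-g'$ lies in the ideal generated by the $t_j$, $j\in S$.
\end{theorem}
\begin{proof}
The set $S$ consists of those $j$ for which $e_{0j}$ is locally nilpotent. So we may assume that $S=S'$. The Koszul homology of $t_1,\dots,t_n$ on $P_S$ is one dimensional. The twist by $\theta_g$ changes $x_it_j$ by a polynomial in $t$ without constant term, which acts by zero on this homology. Hence the homology of the span of $e_{01},\dots,e_{0n}$ with coefficients in $T(g,V,S)$ is the $\g$-module $V$, twisted by a character that depends only on $S$. So we may assume that $V=V'$ and, by Lemma \ref{lem-g}, that $g'=0$.

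If $g$ lies in the ideal, it is locally nilpotent on $P_S$, and $e^g$ gives an isomorphism. Otherwise, $g$ restricts to a nonconstant polynomial in the $t_i$, $i\notin S$. The element $e_{00}$ acts on $T(g,V,S)$ by $a-\sum x_kt_k+\sum t_k\,\partial g/\partial t_k$. This operator is not locally finite on $\C[t_i:i\notin S]\one\otimes V$, whereas $e_{00}$ is diagonalizable on $T(V,S)$.
\end{proof}

\begin{remark}
For $S\ne\emptyset$, the condition on $g$ is weaker than the equality $g=g'$ stated in \cite[Corollary 4.3]{GN} for finite-dimensional fibers. With the definition in \cite[\S2.9]{GN}, which we follow, $g$ matters only modulo the ideal. A different convention for $T(g,V,S)$ is discussed in \cite[Remark 5.4]{Me}.
\end{remark}

\section{Arbitrary fibers in the case $|S|=1$}

\subsection{The criterion}
Let $n\ge2$ and $S=\{n\}$. Let $V$ be any simple $\gl(n)$-module, and put $h=E_{nn}$. Either $h$ is diagonalizable on $V$, or $V$ has no $\C[h]$-torsion. If $h$ is diagonalizable with eigenvalues bounded below, then $V=L(V_1,V_2)$ for the blocks $\llbracket n-1\rrbracket$ and $\{n\}$, and Theorem \ref{thm-main} applies. We now treat all other modules.

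Call $V$ \emph{resonant} if it has a decreasing filtration $(V^k)_{k\in\Z}$ with union $V$ and intersection $0$, such that
\begin{equation}\label{eq-filt}
E_{ij}V^k\subset V^{k-\delta_{in}+\delta_{jn}},\qquad(h-a+k)V^k\subset V^{k+1}.
\end{equation}
For diagonalizable $h$, this just means that its eigenvalues lie in $a+\Z$.

\begin{theorem}\label{thm-one}
Assume that $h$ is not diagonalizable with eigenvalues bounded below. Let $\ell$ be a word of $V$ for the single block $\nset$. Then $T(g,V,\{n\})$ is simple if and only if $V$ is not resonant and $\lis(\ell_{\succeq a})=m_a(\ell)$.
\end{theorem}
\begin{proof}
Put $T=T(V,\{n\})$ and $M=T(V,\emptyset)$. By Proposition \ref{prop-terminal}, the condition on $\ell$ says that $M$ is simple. Let $x=x_n$, $b=a+n-1$, and $h_0=e_{00}+e_{nn}=a+h-\sum_{i<n}x_it_i$. For $i<n$, formulas \eqref{eq-action} give, in $T$,
\begin{equation}\label{eq-one}
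\begin{gathered}
e_{n0}(x^k\one\otimes v)=x^{k+1}\one\otimes(h-b+k)v,\qquad e_{i0}(x^k\one\otimes v)=x^{k+1}\one\otimes E_{in}v,\\
e_{ni}(x^k\one\otimes v)+e_{0i}(x^{k+1}\one\otimes v)=x^k\one\otimes E_{ni}v .
\end{gathered}
\end{equation}

Suppose that $V$ is resonant. The assumption on $h$ implies that all $V^k$ are nonzero. The operator $h$ is diagonalizable on each $V/V^k$. Taking eigencomponents therefore embeds $V$, as a module, in $\prod_kV^k/V^{k+1}$. Let $\bar V=\bigoplus_kV^k/V^{k+1}$. Every vector of $T$ now has a component in each $h_0$-eigenspace of $T(\bar V,\{n\})$, and root vectors act componentwise. Let $N$ consist of the vectors each of whose components is killed by a power of $e_{n0}$. It is a submodule, because $e_{n0}$ is ad-nilpotent. By \eqref{eq-one}, $\one\otimes V^0\subset N$, while for $v\ne0$ and large $k$ we have $x^k\one\otimes v\notin N$. So $T$ is not simple.

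Suppose that $V$ is not resonant. If $h$ is diagonalizable, we are done by Proposition \ref{prop-nonres}. Otherwise $M$ and $T$ have no $\C[h_0]$-torsion. The nonzero polynomials in $h_0$ form an Ore set in $U$; let $\widetilde M$ and $\widetilde T$ be the localizations. For $J=\{n\}$, these are $\kk$-modules over the field $\C(h_0)$, on which $e_{nn}-e_{00}$ is diagonalizable with nonintegral eigenvalues. The conclusion of Lemma \ref{lem-free} holds for such modules by $\mathfrak{sl}(2)$-theory. The proof of Proposition \ref{prop-nonres} then gives a bijection between the $\C(h_0)$-stable submodules of $\widetilde M$ and those of $\widetilde T$.

If $M$ has a nonzero proper submodule, that submodule meets $\one\otimes V$ trivially. Its localization is therefore nonzero and proper. The corresponding submodule of $\widetilde T$ meets $T$ in a nonzero proper submodule.

If $M$ is simple and $N\subset T$ is a nonzero submodule, then $T/N$ is $\C[h_0]$-torsion. For $k\ge0$, let $W^k=\{v:x^k\one\otimes v\in N\}$. Then $W^0\ne0$. These spaces decrease and are stable under $\gl(n-1)$ and $h$. By \eqref{eq-one}, they satisfy \eqref{eq-filt} with $b$ in place of $a$, whenever the indices are nonnegative. For $k<0$, define $W^k=W^{k+1}+\sum_{i<n}E_{ni}W^{k+1}$. The commutation relations and descending induction show that the same inclusions hold for all $k$. The union and the intersection of the $W^k$ are submodules of $V$, and the union is $V$. The intersection is not $0$, since otherwise $V^k=W^{k+n-1}$ would make $V$ resonant. So $N$ contains $\C[x]\one\otimes V$, and $N=T$.
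\end{proof}

\subsection{The case of $\mathfrak{sl}(3)$}
For $n=2$, Theorems \ref{thm-main} and \ref{thm-one} cover every simple $V$ and every $S$. We record some instances.

Let $V=L[\ell_1,\ell_2]$. Then $T(g,V,\{2\})$ is simple if and only if $\ell_1\not\succ a$ and $\ell_2\not\prec a$. The module $T(g,V,\{1\})$ is simple if and only if $\ell_1\not\equiv a$ and $\ell_2\not\succ a$. If $V$ is infinite dimensional, the weight multiplicities of $T(V,\{1\})$ are infinite.

Now let $V$ be as in Theorem \ref{thm-one}. It is infinite dimensional, so its word satisfies $\ell_1\not\succ\ell_2$. Hence $T(g,V,\{2\})$ is simple if and only if $V$ is not resonant and no entry of its central character is $\succ a$. A cuspidal module with a weight $\mu$ is resonant exactly when $\mu_2\equiv a$. A Whittaker module, on which $E_{12}$ has a nonzero eigenvalue, is never resonant, because $E_{12}V^k\subset V^{k+1}$ in \eqref{eq-filt}.

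\end{document}
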